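\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\newcommand{\cat}{\mathbf{Cat}}
\newcommand{\adj}{\mathbf{Adj}}
\newcommand{\gadj}{\mathbf{gAdj}}
\newcommand{\rig}{\mathbf{Rig}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\co}{\mathrm{co}}
\newcommand{\op}{\mathrm{op}}

\title[Rotational symmetry for $2$-categories with adjoints]{Rotational symmetry for $(\infty,2)$-categories with adjoints, and cyclic operads}
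\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the $\infty$-category of $(\infty,2)$-categories with adjoints has automorphism group $O(2)$. This is the two-dimensional case of a conjecture of Ferrer et al.
The proof rests on a coherence theorem: freely adjoining all adjoints to an object of $\Theta_2$ creates no higher homotopy.
As an application, homotopy fixed points of the resulting circle action on rigid monoidal $\infty$-categories have underlying cyclic multicategories, in the homotopy theory of Drummond-Cole and Hackney.
\end{abstract}

\maketitle

\section{Introduction}
We set out to do three things:
\begin{enumerate}
\item to show that the automorphism group of the $\infty$-category of $(\infty,2)$-categories with adjoints is $O(2)$ (Theorem~\ref{main theorem}),
\item to compute what happens when adjoints are freely adjoined to a pasting scheme (Theorem~\ref{coherence theorem}), and
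\item to show that fixed points of the resulting circle action give rise to cyclic operads (Theorem~\ref{cyclic theorem}).
\end{enumerate}
We give the background for each in turn.

\subsection*{Symmetries of higher categories}
Drummond-Cole and Hackney \cite{DCH} study the homotopy theory of undirected structures, among them anti-involutive categories and the cyclic multicategories of \cite{CGR}.
In each case a symmetry is written into the definition, and one may ask where it comes from.

For reflections the answer is known. To\"en \cite{Toen} proved that the automorphism group of the theory of $\infty$-categories is $O(1)$, generated by passage to the opposite, and an anti-involution is a fixed point of this action.
Barwick and Schommer-Pries \cite{BSP} showed that for $(\infty,n)$-categories the group is $O(1)^n$. For $\infty$-operads it is trivial \cite{AGG}.
None of these groups contains a circle.

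Rotations should appear once morphisms have adjoints, since the calculus of mates lets one turn a $2$-cell around.
Lurie \cite[\S4.4]{LurieTFT} suggested that $O(n)$ acts on the theory of $(\infty,n)$-categories with adjoints; see also \cite{AFcob}.
Ferrer et al.\ \cite[\S5]{Dagger} conjectured that the full automorphism group of this theory is $PL(n)$, and based their definition of dagger $n$-categories with unitary duals on this conjecture.
The case $n=1$ is To\"en's theorem, and we know of no earlier proof for any $n\geq2$.
We prove the case $n=2$, where $PL(2)\simeq O(2)$.
This includes constructing the action, whose generating loop sends a $1$-cell to its double adjoint.

\subsection*{Coherence for adjoints}
Riehl and Verity \cite{RV} proved that the free homotopy coherent adjunction is an ordinary $2$-category.
We show that the same is true when all iterated left and right adjoints are adjoined to any object of Joyal's category $\Theta_2$. The result is a strict $2$-category of planar diagrams.
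Since $\Theta_2$ generates all $(\infty,2)$-categories, this turns the first goal into a problem about strict $2$-categories, which we then solve.

Our tool is a gluing argument borrowed from proof theory.
It also shows that freely adjoining adjoints to an arbitrary $(\infty,2)$-category is locally fully faithful (Theorem~\ref{conservativity}).
Section~\ref{section interlude} compares these statements with earlier work.

\subsection*{Cyclic operads}
In \cite[Example 2.9]{DCH} it is observed that a monoidal category with a good duality ought to be a cyclic operad, with $\Map(c_0\otimes\dots\otimes c_n,\bot)$ as its operations. The authors pose the problem of making this precise when duality is not strictly involutive.
We solve the non-symmetric, rigid version of this problem, for $\infty$-categories.
The circle acts on the theory of rigid monoidal $\infty$-categories, and we call a homotopy fixed point \emph{pivotal}.
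We attach to each pivotal $\infty$-category a planar cyclic $\infty$-operad.
By the rectification theorem of Doherty and Hackney \cite{DH}, it is presented by a strict simplicial cyclic multicategory.

\subsection*{Organization}
Section~\ref{section definitions} fixes conventions and introduces planar diagrams.
The gluing argument and the coherence theorem occupy Section~\ref{section adjoining}.
Nothing depends on Section~\ref{section interlude}.
In Section~\ref{section gaunt} we find the symmetries of the strict theory.
Section~\ref{section circle} deduces the main theorem and its application, and lists some questions that remain open.

\section{\texorpdfstring{$2$}{2}-categories with adjoints}\label{section definitions}

\subsection{Notation and conventions}
Let $\cat_2$ be the $\infty$-category of small $(\infty,2)$-categories.
Composition of $1$-cells is written by juxtaposition, from right to left.
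An adjunction $f\dashv f^R$ has unit $1\Rightarrow f^Rf$ and counit $\varepsilon\colon ff^R\Rightarrow1$.
We write $f^L$ for a left adjoint and $f^{(k)}$, $k\in\Z$, for iterated adjoints, so that $f^{(1)}=f^R$ and $f^{(-1)}=f^L$.
Reversing the $2$-cells of $X$ gives $X^{\co}$.

A strict $2$-category is \emph{gaunt} if its only invertible cells are identities.
The category $\Theta_2$ consists of the gaunt $2$-categories $[n]([k_1],\dots,[k_n])$. These have objects $0,\dots,n$ and hom-categories $[k_{i+1}]\times\dots\times[k_j]$ for $i\leq j$.
We use the following results.

\begin{enumerate}
\item[(F1)] The $\infty$-category $\cat_2$ is an accessible localization of presheaves of spaces on $\Theta_2$, closed under filtered colimits. Its $0$-truncated objects form the ordinary category of gaunt $2$-categories and strict $2$-functors \cite{Rezk,BSP}.
\item[(F2)] Let $[1]\to\mathbb{A}$ be the inclusion of the left adjoint into the free adjunction. For every $(\infty,2)$-category $X$, the map $\Map(\mathbb{A},X)\to\Map([1],X)$ is an equivalence onto the components of those $1$-cells that have a right adjoint \cite{RV}. A commutative square, regarded as a $1$-cell of $\Fun([1],X)$, has a right adjoint if its two components do and its mate is invertible \cite[Theorem 4.6]{Haugseng}.
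\item[(F3)] The Yoneda lemma holds for $(\infty,2)$-categories \cite{Hinich}.
\end{enumerate}

\begin{definition}
Let $\adj\subset\cat_2$ be the full subcategory of those $(\infty,2)$-categories in which every $1$-cell has a left and a right adjoint.
Let $\gadj\subset\adj$ be the full subcategory of gaunt objects.
For a $1$-cell $f$ of $C\in\cat_2$, put $C[f^R]=C\amalg_{[1]}\mathbb{A}$.
\end{definition}

By (F2), functors out of $C[f^R]$ are the functors out of $C$ that send $f$ to a left adjoint.
Likewise $\adj$ is an accessible localization of $\cat_2$. We denote the reflector by $L$.
By the small object argument, $C\to LC$ is a transfinite composite of maps of the form $C\to C[f^R]$ and their duals for left adjoints.
By (F1), $\gadj$ consists of the $0$-truncated objects of $\adj$.

\subsection{Modules}
A \emph{$C$-module} is a $2$-functor from $C$ to (possibly large) $\infty$-categories. Maps of modules are natural transformations.
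Limits and colimits of modules are computed objectwise.
By (F3), a map $C(x,-)\to M$ is the same as an object of $M(x)$.

By (F2), a $C[f^R]$-module is just a $C$-module on which $f$ acts by a left adjoint.
A map of $C$-modules between two of these is a map of $C[f^R]$-modules, in a unique way, as soon as it commutes with the right adjoints (that is, the mate is invertible).

\begin{lemma}\label{generation}
The functor $C\to C[f^R]$ is essentially surjective.
Every $1$-cell of $C[f^R]$ between objects of $C$ is equivalent to a composite of $1$-cells of $C$ and copies of $f^R$.
\end{lemma}
\begin{proof}
The first claim holds because $[1]\to\mathbb{A}$ is essentially surjective.
The composites in question span a full $C$-submodule of $C[f^R](x,-)$.
It is closed under $f^R$, so its inclusion is a map of $C[f^R]$-modules.
It contains $1_x$, so the inclusion has a section.
\end{proof}

Let $\PP$ denote presheaves of spaces, acting on functors by left Kan extension $c\mapsto c_!$.
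Since $\PP$ is free cocompletion \cite[Theorem 5.1.5.6]{HTT}, it is a $2$-functor and the Yoneda embedding $h$ is $2$-natural.
So every module $M$ of small $\infty$-categories has a module map $h\colon M\to\PP M$.

We also need one standard colimit.
Given $\alpha\colon K\to A$ and $\beta\colon K\to B$, the \emph{cocomma} $\infty$-category is the colimit of
\[
A\xleftarrow{\alpha}K\xrightarrow{0}K\times[1]\xleftarrow{1}K\xrightarrow{\beta}B.
\]
Its objects are those of the full subcategories $A$ and $B$. There are no maps from $B$ to $A$, and
\begin{equation}\label{cocomma}
\Map(a,b)\simeq\int^{k\in K}A(a,\alpha k)\times B(\beta k,b).
\end{equation}
Indeed, the right side is the left Kan extension of $\Map_K$ along $\alpha^{\op}\times\beta$.
A functor out of its collage \cite{AFfib} is therefore a pair of functors $U,V$ on $A,B$ with a transformation $U\alpha\Rightarrow V\beta$.

\subsection{Planar diagrams}
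An \emph{ordered graph} $Q$ is a finite directed graph with a nonempty finite totally ordered set $P_e$ attached to each edge $e$.
A \emph{letter} of \emph{level} $k\in\Z$ is a symbol $i^{(k)}$, with $i\in P_e$ for some $e$.
It has the source and target of $e$ if $k$ is even, and the opposite ones if $k$ is odd.
For a letter $a$, we obtain $a^R$ and $a^L$ by raising and lowering the level by one.

Two letters are comparable only if they have the same edge and the same level. We put $i^{(k)}\leq j^{(k)}$ if either $k$ is even and $i\leq j$, or $k$ is odd and $i\geq j$.
A \emph{word} is a composable string of letters. There is an empty word at each vertex.

\begin{definition}\label{def diagram}
Let $u$ and $v$ be parallel words, written along the bottom and the top of a square.
A \emph{diagram} $u\Rightarrow v$ is a non-crossing perfect matching of their letters by arcs, each of one of the following kinds:
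\begin{itemize}
\item a \emph{through arc} from $a$ in $u$ to $b$ in $v$, where $a\leq b$;
\item a \emph{cap} joining $a$ to a letter $b$ on its right, both in $u$, where $a\leq b^L$;
\item a \emph{cup} joining $a$ to a letter $b$ on its right, both in $v$, where $a^L\leq b$.
\end{itemize}
Let $\D(Q)$ be the $2$-category of vertices, words and diagrams.
For a set $A$ of letters, $\D_A\subset\D(Q)$ is the locally full sub-$2$-category on the words in $A$.
\end{definition}

Diagrams are composed by juxtaposing and by stacking. Let us check that stacking is well defined.
Along each arc, the change in level equals the clockwise turning of the tangent divided by $\pi$. The same then holds along each strand of a stacked picture.
A closed strand would turn by $\pm2\pi$, so none occurs. An open strand turns by the same amount as the standard arc with its endpoints, so the levels at its ends are as required.
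Finally, orient arcs upwards at even letters and downwards at odd ones. The inequalities in the definition say exactly that the element of $P_e$ does not decrease along an arc, and this passes to strands.

A cup and a cap exhibit $a\dashv a^R$, so every word has both adjoints.
Caps survive postcomposition and cups survive precomposition. Hence an invertible diagram has only through arcs, and is then an identity.
Thus $\D(Q)\in\gadj$.

\begin{example}\label{ex theta}
Let $Q_0=\D_A$, where $A$ is the set of letters of level zero. Its diagrams have only through arcs.
If $Q$ is a path whose edges carry $[k_1],\dots,[k_n]$, then $Q_0=[n]([k_1],\dots,[k_n])$.
So every object of $\Theta_2$ is of the form $Q_0$.
\end{example}

\section{Adjoining adjoints}\label{section adjoining}

\subsection{The glued module}
Let $f\colon p\to q$ be a $1$-cell of $C\in\cat_2$. Put $C'=C[f^R]$ and $r=f^R$.
Fix an object $x$ of $C$ and let $F=C'(x,-)$.

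Suppose given a $C$-module $W$ of small $\infty$-categories, a map of $C$-modules $\varphi\colon W\to F$, and an object $w_0\in W(x)$ lying over $1_x$.
Let $\G$ be the comma object of
\[
\PP W\xrightarrow{\varphi_!}\PP F\xleftarrow{h}F
\]
in $C$-modules.
An object of $\G(y)$ is a triple $(X,v,\chi)$, where $X\in\PP W(y)$, $v\in F(y)$, and $\chi$ is a map from $X$ to the presheaf $Nv\coloneqq\Map_F(\varphi(-),v)$. We often omit $\chi$.
A $1$-cell $c$ of $C$ acts by $(X,v)\mapsto(c_!X,cv)$.
There are module maps
\[
j\colon W\to\G,\quad w\mapsto(hw,\varphi w),\qquad\text{and}\qquad\pi\colon\G\to F,\quad(X,v)\mapsto v,
\]
with $\pi j=\varphi$.

\begin{lemma}\label{gluing lemma}
\leavevmode
\begin{enumerate}
\item There is a natural equivalence $\Map(jw,(X,v,\chi))\simeq X(w)$, under which $\pi$ acts as $\chi$. In particular $j$ is fully faithful.
\item Suppose that a $1$-cell $c$ of $C$ has a right adjoint in $C'$. Then its action on $\G$ has the right adjoint $(X,v)\mapsto(c^*X,c^Rv)$, with structure map $c^*X\to c^*Nv\simeq N(c^Rv)$. The map $\pi$ commutes with this adjoint.
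\item The module $\G$ is a $C'$-module, and there is a map of $C'$-modules $s\colon F\to\G$ with $s(1_x)\simeq jw_0$ and $\pi s\simeq\id$.
\end{enumerate}
\end{lemma}
\begin{proof}
Mapping spaces in $\G$ are
\[
\Map((X,v),(X',v'))\simeq\Map(X,X')\times_{\Map(X,Nv')}\Map(v,v').
\]
For $(X,v)=jw$ the right-hand leg is an equivalence, which gives (1).

For (2), we have $c^*Nv'=\Map(c\varphi(-),v')\simeq N(c^Rv')$. Apply the formula to $(c_!X,cv)$, and use $c_!\dashv c^*$ and $c\dashv c^R$ in the three terms. The resulting counit lies over the counit in $F$.

Taking $c=f$ shows that $\pi$ is a map of $C'$-modules. Part (3) now follows from the Yoneda lemma.
\end{proof}

\begin{theorem}\label{conservativity}
For every $(\infty,2)$-category $C$, the functor $C\to LC$ is fully faithful on hom-categories.
\end{theorem}
\begin{proof}
By duality and passage to filtered colimits, it suffices to treat $C\to C'$.
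Take $W=C(x,-)$.
The $C$-module maps $s\varphi$ and $j$ agree at $1_x$, so they are equivalent.
Consider the maps induced by $\varphi$, $s$ and $\pi$:
\[
\Map(w,w')\to\Map(\varphi w,\varphi w')\to\Map(s\varphi w,s\varphi w')\to\Map(\varphi w,\varphi w').
\]
The composite of the first two is an equivalence, as $j$ is fully faithful. So is the composite of the last two.
Hence all three maps are equivalences.
\end{proof}

\subsection{Cutting diagrams}\label{subsection cutting}
Let $Q$ be an ordered graph, let $m\leq n$, and let $f\colon p\to q$ be a letter of level $n$. Put $r=f^R$.
Let $A$ consist of all letters with level in $[m,n]$ and some letters of level $n+1$, subject to the condition
\begin{equation}\label{condition}
A\text{ contains no letter }g^R\text{ with }g\leq f.
\end{equation}
Put $A'=A\cup\{r\}$, $\D=\D_A$ and $\D'=\D_{A'}$.
A diagram from a word $u$ to a single letter is \emph{left-tight} if that letter is joined to the first letter of $u$, and \emph{right-tight} if it is joined to the last.

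\begin{lemma}\label{cutting lemma}
\leavevmode
\begin{enumerate}
\item Let $b$ be a letter of level $m$, and let $u,v$ be words in $A'$. Each diagram $u\Rightarrow bv$ is uniquely a juxtaposition of a right-tight diagram $u_1\Rightarrow b$ and a diagram $u_2\Rightarrow v$, with $u=u_1u_2$.
\item Let $u,v$ be words in $A$. Each diagram $u\Rightarrow vf$ is uniquely a juxtaposition of a diagram $u_1\Rightarrow v$ and a left-tight diagram $u_2\Rightarrow f$, with $u=u_1u_2$.
\item Let $u,v$ be words in $A$ and let $t$ be a word in $A'$. Each diagram $urt\Rightarrow v$ is uniquely a composite
\[
u_1u_2rt\xRightarrow{u_1\gamma rt}u_1frt\xRightarrow{u_1\varepsilon t}u_1t\Longrightarrow v
\]
with $u=u_1u_2$ and $\gamma\colon u_2\Rightarrow f$ left-tight.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the letter $b$ could only be the left end of a cup, and the right end would have level $m-1$. So $b$ lies on a through arc, and we cut just to the right of it.

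In (2), the letter $f$ could only be the right end of a cup, and \eqref{condition} forbids this. So $f$ lies on a through arc, and we cut just to the left of it.

In (3), the displayed $r$ is not the left end of a cap, since there are no letters of level $n+2$.
It is not joined to a letter $g^R$ of $v$, since $r\leq g^R$ means $g\leq f$.
So it is the right end of a cap whose left end is a letter $a\leq f$ of $u$.
Let $u_2$ be the part of $u$ starting at $a$. The cap and the arcs beneath it determine $\gamma$, and the remaining arcs form the diagram $u_1t\Rightarrow v$.
\end{proof}

Fix a vertex $x$.
Each word in $A'$ is uniquely of the form $cd$, where $c$ is a word in $A$ and $d$ is empty or begins with $r$. Call $d$ its \emph{tail}.
Let $W\subset\D'(x,-)$ have all words as objects. A morphism $w\to c'd'$, where $d'$ is the tail, is a diagram of the form $\gamma d'$ with $w=ud'$ and $\gamma\colon u\Rightarrow c'$.
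Such diagrams are closed under composition and under the action of $\D$ on the left. So $W$ is a $\D$-module.

Put $C'=\D[f^R]$ and $F=C'(x,-)$. The adjunction $f\dashv r$ in $\D'$ induces a functor $\kappa\colon C'\to\D'$.

\begin{lemma}\label{cell lemma}
There is a map of $\D$-modules $\varphi\colon W\to F$ that sends each word to the corresponding composite and each morphism $\varepsilon t\colon frt\to t$ to the counit. Moreover $\kappa\varphi$ is the inclusion of $W$.
\end{lemma}
\begin{proof}
Let $W_i$ be the full submodule on the words with at most $i$ copies of $r$. Then $W_0=\D(x,-)$ and $W$ is the colimit of the $W_i$.
We claim that $W_i$ is obtained from $W_{i-1}$ by freely attaching an object $rt$ and a morphism $f(rt)\to t$ for every word $t\colon x\to q$ with exactly $i-1$ copies of $r$.

This free attachment is the cocomma module of
\[
\coprod_t\D(p,-)\xleftarrow{\ c\mapsto cf\ }\coprod_t\D(q,-)\xrightarrow{\ c\mapsto ct\ }W_{i-1}.
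\]
It maps to $W_i$ by means of the morphisms $\varepsilon t$, and this map is bijective on objects.

In $W_i$, a morphism between two words with $i$ copies of $r$ fixes the tail and comes from $\D$. No morphism increases the number of copies of $r$.
So it remains to compare maps from a new object $urt$ to an object $w'$ of $W_{i-1}$.
By Lemma~\ref{cutting lemma}(2), the functor $c\mapsto\Map_{\D}(u,cf)$ is a coproduct of corepresentables. Thus the coend \eqref{cocomma} is the discrete space
\[
\coprod_{\substack{u=u_1u_2\\ u_2\Rightarrow f\text{ left-tight}}}\Map_W(u_1t,w').
\]
If the tail of $w'$ is not a final segment of $t$, then both this space and $\Map_W(urt,w')$ are empty.
Otherwise, delete that tail from $t$ and from $w'$. Lemma~\ref{cutting lemma}(3) then identifies the two.
This proves the claim.

Now define $\varphi$ on $W_0$ by $1_x\mapsto1_x$, and extend it over each attachment using $r\varphi(t)$ and its counit.
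The map $\kappa\varphi$ agrees with the inclusion on each attachment, hence everywhere.
\end{proof}

\subsection{The coherence theorem}

\begin{proposition}\label{one step}
In the situation of \S\ref{subsection cutting}, the functor $\kappa\colon\D[f^R]\to\D'$ is an equivalence.
\end{proposition}
\begin{proof}
Form $\G$ from the map $\varphi$ of Lemma~\ref{cell lemma}, with $w_0=1_x$, and let $s$ be as in Lemma~\ref{gluing lemma}.
Call $(X,v,\chi)\in\G$ \emph{exact} if the composite
\[
X(w)\xrightarrow{\chi}\Map_F(\varphi w,v)\xrightarrow{\kappa}\Map_{\D'}(w,\kappa v)
\]
is an equivalence for every word $w$.

\emph{Step 1: every $s(v)$ is exact.}
The object $s(1_x)=j(1_x)$ is exact, because all diagrams with empty target belong to $W$.
By Lemma~\ref{generation}, it suffices to show that the action of each letter of $A'$ preserves exactness.

Let $a$ be a letter of level greater than $m$. Then $a^L\in A$, and $a$ acts as the right adjoint of $a^L$.
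By Lemma~\ref{gluing lemma}(2), the composite to be examined is
\[
X(a^Lw)\to\Map_{\D'}(a^Lw,\kappa v)\cong\Map_{\D'}(w,a\,\kappa v).
\]
This is an equivalence if $(X,v)$ is exact.

Let $b$ be a letter of level $m$. The words $w'$ and $bw'$ have the same tail. So Lemma~\ref{cutting lemma}(1) gives a bijection
\[
\Map_W(w,bw')\cong\coprod\Map_W(u_2,w'),
\]
natural in $w'$. The coproduct is over factorizations $w=u_1u_2$ together with a right-tight diagram $u_1\Rightarrow b$.
Therefore
\[
(b_!X)(w)\simeq\int^{w'}\Map_W(w,bw')\times X(w')\simeq\coprod X(u_2).
\]
The map from this space to $\Map_{\D'}(w,b\,\kappa v)$ is given by juxtaposition.
If $(X,v)$ is exact, it is an equivalence by Lemma~\ref{cutting lemma}(1) again.

\emph{Step 2: for every word $w$ there is a morphism $\rho_w\colon jw\to s\varphi w$ lying over the identity of $\varphi w$.}
Take $\rho_{1_x}$ to be the identity, and put $\rho_{at}=a\rho_t$ for $a\in A$.
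Let $\rho_{rt}\colon j(rt)\to r\,s\varphi t\simeq s\varphi(rt)$ be adjoint to
\[
f\,j(rt)\simeq j(frt)\xrightarrow{j(\varepsilon t)}jt\xrightarrow{\rho_t}s\varphi t.
\]
This composite lies over the counit, so its adjoint lies over the identity.

\emph{Step 3.}
Write $s(v)=(X,v,\chi)$. By Step 2, the composite
\[
\Map_F(\varphi w,v)\xrightarrow{s}\Map(s\varphi w,sv)\xrightarrow{\rho_w^*}\Map(jw,sv)\simeq X(w)\xrightarrow{\chi}\Map_F(\varphi w,v)
\]
is the identity. So $\chi$ has a right inverse at $w$, and by Step 1 it has a left inverse.
Hence $\chi$ is an equivalence, and so is $\kappa\colon\Map_F(\varphi w,v)\to\Map_{\D'}(w,\kappa v)$.
By Lemma~\ref{generation}, every object of $F$ is of the form $\varphi w$, and every object of $C'$ is a vertex.
Since $\kappa$ hits every vertex and every word, it is an equivalence.
\end{proof}

\begin{theorem}\label{coherence theorem}
For every ordered graph $Q$, the inclusion $Q_0\to\D(Q)$ induces an equivalence $LQ_0\simeq\D(Q)$.
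In particular, $L\theta$ is gaunt for every $\theta\in\Theta_2$.
\end{theorem}
\begin{proof}
Let $\D_{m,n}$ be spanned by the letters with level in $[m,n]$.
List the letters of level $n$ so that larger letters precede smaller ones, and adjoin their right adjoints in this order.
Condition \eqref{condition} holds at each stage.
By Proposition~\ref{one step}, the map $\D_{m,n}\to\D_{m,n+1}$ becomes an equivalence after applying $L$.

Let $\bar Q$ be $Q$ with each order $P_e$ reversed.
Turning diagrams upside down and negating levels gives $\D(Q)^{\co}\cong\D(\bar Q)$.
So $\D_{m,n}\to\D_{m-1,n}$ also becomes an equivalence after applying $L$.

Finally, $\D_{0,0}=Q_0$, and $\D(Q)$ is the filtered colimit of the $\D_{-n,n}$ and lies in $\adj$.
\end{proof}

\section{Relation to earlier constructions: an interlude}\label{section interlude}
The strict $2$-categories $\D(Q)$ are not new. They are instances of the free compact $2$-categories of Preller and Lambek \cite{PL}.
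The content of Theorem~\ref{coherence theorem} is that they remain free among $(\infty,2)$-categories.
The case of a single loop labelled by a point describes the free rigid monoidal $\infty$-category on one object. It is the planar case of the one-dimensional tangle hypothesis of Ayala and Francis \cite{AFtangle}.

Dawson, Par\'e and Pronk \cite{DPP} adjoin right adjoints to the arrows of an ordinary category, and Riva and Rovelli \cite{RR} do so for an $\infty$-category.
We need to iterate the construction, and so must allow non-invertible $2$-cells in the input.
For ordinary monoidal categories, the analogue of Theorem~\ref{conservativity} is due to Coulembier, Street and Van den Bergh \cite{CSV}.

The idea of gluing a free object to a presheaf category, and then splitting the projection, comes from categorical proofs of normalization \cite{AHS}.
Our morphisms $\rho_w$ play the role of what is there called reflection.
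Shulman \cite{Shulman} used gluing to prove conservativity results for $\ast$-autonomous categories, and Uemura \cite{Uemura} used it to prove coherence for $\infty$-type theories.

The strategy of computing automorphisms on gaunt objects is that of \cite{BSP}.
Their identification of the cells does not carry over directly, since a cell acquires infinitely many mates once adjoints are present. Section~\ref{section gaunt} supplies a replacement.

\section{Symmetries of the gaunt theory}\label{section gaunt}

\subsection{The double adjoint}
In an object of $\gadj$, adjoints, units and counits are unique.
So taking adjoints and mates twice defines an automorphism $\delta$ of the identity functor of $\gadj$. It fixes objects and satisfies $\delta(u)=u^{(2)}$ on $1$-cells.

Let $E_0$, $E_1$, $E_2$ be the images under $L$ of the free $0$-cell, $1$-cell and $2$-cell. They corepresent the cells of objects of $\gadj$.
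The object $E_0$ is terminal.
By Theorem~\ref{coherence theorem}, $E_1$ is $\D(Q)$ for a single edge $p\to q$ labelled $\{f\}$, and $E_2$ is $\D(Q)$ for a single edge labelled $\{f<g\}$.
We shall use two consequences of this description.

First, by Example~\ref{ex theta}, there is at most one $2$-cell between two words of level zero in any $L\theta$. In particular, $E_2$ has a unique $2$-cell $\alpha\colon f\Rightarrow g$.

Second, the endomorphism $f\mapsto w$ of $E_1$ multiplies the lengths of words by the length of $w$. So the automorphisms of $E_1$ are the maps $f\mapsto f^{(k)}$, and these fix the two objects exactly when $k$ is even.

\begin{proposition}\label{pi one}
The automorphism group of the identity functor of $\gadj$ is infinite cyclic, generated by $\delta$. It acts faithfully on $E_1$.
\end{proposition}
\begin{proof}
A natural automorphism fixes all objects, as $E_0$ is terminal. So it acts on $E_1$ by $f\mapsto f^{(2k)}$ for a unique $k$.
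After composing with $\delta^{-k}$, it fixes all $1$-cells by naturality. It then fixes $\alpha$ by uniqueness, and hence all $2$-cells.
\end{proof}

\subsection{Recognizing the 1-cells}
Fix an autoequivalence $\Phi$ of $\gadj$. It preserves $E_0$, so $X$ and $\Phi X$ have the same objects, naturally in $X$.

Monomorphisms in $\gadj$ are the maps that are injective on cells, and coproducts are disjoint unions.
A map is \emph{extremal} if it factors through no non-invertible monomorphism into its target. This property is preserved by $\Phi$.
A map that is surjective on cells is extremal.
Conversely, an extremal map that is bijective on objects and $1$-cells is surjective on $2$-cells, because its image is then a subobject.

\begin{lemma}\label{recognize E1}
There is an isomorphism $\Phi^{-1}E_1\cong E_1$.
\end{lemma}
\begin{proof}
We first show that every extremal map $X\to E_1$ has a section.
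The words of length different from one span a proper subobject of $E_1$. So some $1$-cell $u$ of $X$ maps to a letter $f^{(k)}$, and $u^{(-k)}$ classifies a section.

It follows that every extremal map to $H=\Phi^{-1}E_1$ has a section.
Apply this to $\coprod E_2\to H$, with one summand for each $2$-cell of $H$.
Like $E_1$, the object $H$ is not a nontrivial coproduct, so the section lands in one summand.
As $H$ has two objects, it is the fixed subobject of an idempotent $e$ of $E_2$ that fixes $p$ and $q$.

Such an $e$ sends every letter to a nonempty word. By counting letters, a word is fixed only if each of its letters is fixed.
Since the word $e(f)$ is fixed, at least one of $f$ and $g$ is fixed.
If both are, then $e$ fixes $\alpha$ and $H\cong E_2$.
Suppose that exactly one is. The words in its adjoints span a locally full copy of $E_1$, which contains $H$. The map $e$ is the identity on this copy, because it fixes the generator. So $H\cong E_1$.

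The same count shows that the identity is the only idempotent of $E_1$ fixing both objects, and so the same holds for $H$.
But $E_2$ has another such idempotent, which sends $\alpha$ to the identity of $f$. Hence $H\not\cong E_2$.
\end{proof}

\begin{lemma}\label{normalize}
After replacing $\Phi$ by $\Phi(-)^{\co}$ if necessary, there is a natural isomorphism between the underlying $1$-categories of $X$ and $\Phi X$ that commutes with $u\mapsto u^R$.
\end{lemma}
\begin{proof}
The automorphism $f\mapsto f^R$ exchanges the two objects of $E_1$. So we may choose the isomorphism of Lemma~\ref{recognize E1} to respect source and target.
This identifies the $1$-cells of $X$ and $\Phi X$, naturally in $X$. By naturality along maps from $E_0$, the identities agree.

By the Yoneda lemma, composition in $\Phi X$ is given by a word $w$ in $L[2]$. Write $f_1,f_2$ for the two generators of $L[2]$.
The unit laws say that deleting the letters of either generator from $w$ leaves just the other generator.
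So $w=f_2f_1$, and the compositions agree.

Similarly, taking right adjoints in $\Phi X$ is given by an automorphism of $E_1$. So it is $u\mapsto u^{(k)}$ for some odd $k$.
Now $\Phi E_1$ is free on the $1$-cell $f$, since $\Hom(\Phi E_1,\Phi X)\cong\Hom(E_1,X)$.
Hence every word is a composite of the iterated adjoints of $f$ in $\Phi E_1$, which are the letters $f^{(ik)}$.
This forces $k=\pm1$, and reversing $2$-cells changes the sign.
\end{proof}

\subsection{Recognizing the 2-cells}
Let $Z_N=\D(Q)$, where $Q$ has one vertex and loops $a_1,\dots,a_N,t_1,\dots,t_N$, each labelled by a point. Put
\[
f_N=(a_1t_1t_1^R)(a_2t_2t_2^R)\cdots(a_Nt_Nt_N^R),\qquad g_N=a_1a_2\cdots a_N.
\]
Counits give a $2$-cell $f_N\Rightarrow g_N$. The next lemma says that these cells are asymptotically generic.
For a word $u$ of $E_2$, let $u_N$ be the result of substituting $f_N$ and $g_N$ for $f$ and $g$.

\begin{lemma}\label{generic}
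Let $u,v$ be parallel words of $E_2$. If there is a $2$-cell $u_N\Rightarrow v_N$ in $Z_N$ for every $N$, then there is a $2$-cell $u\Rightarrow v$ in $E_2$.
\end{lemma}
\begin{proof}
Replacing $u$ by $v^Lu$, we may assume that $v$ is empty. Then all arcs are caps.
Each letter of $u$ contributes a block to $u_N$. This block contains exactly one letter of each $a_i$, of the same level as the given letter.
So the caps on $a_i$ define a non-crossing matching $\mu_i$ of the letters of $u$, in which matched letters have levels $k$ and $k+1$ from left to right.
If $N$ is large, then $\mu_i=\mu_{i'}$ for some $i<i'$. We show that $\mu_i$ is a diagram of $E_2$.

By Definition~\ref{def diagram}, we need only check the following: if a letter $f^{(k)}$ is matched to a letter of $g$, then $k$ is even.
The two corresponding blocks are joined by a cap on $a_i$ and a cap on $a_{i'}$. These caps bound a strip.
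In the block of $f^{(k)}$, the two letters of $t_i$ lie between those of $a_i$ and $a_{i'}$, so their arcs stay in the strip.
The other block has no letters of $t_i$. So these two letters are joined to each other.
If $k$ were odd they would read $t_i^{(k+1)}t_i^{(k)}$, and could not form a cap.
\end{proof}

\begin{proposition}\label{pi zero}
Every autoequivalence of $\gadj$ is isomorphic to exactly one of $\id$ and $(-)^{\co}$.
\end{proposition}
\begin{proof}
Normalize $\Phi$ as in Lemma~\ref{normalize}, and identify the underlying $1$-categories of $X$ and $\Phi X$. We show that $\Phi\cong\id$.

The object $H=\Phi^{-1}E_2$ has the same words and adjoints as $E_2$, and maps $H\to X$ correspond to $2$-cells of $\Phi X$.
Since $t_i\dashv t_i^R$ in $\Phi Z_N$, there is a $2$-cell $f_N\Rightarrow g_N$ in $\Phi Z_N$.
This gives a map $H\to Z_N$ that sends each word $u$ to $u_N$.
By Lemma~\ref{generic}, whenever there is a $2$-cell $u\Rightarrow v$ in $H$, there is also one in $E_2$.

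Let $K$ have the same objects and words. A $2$-cell $u\Rightarrow v$ of $K$ is a pair consisting of such a $2$-cell in $H$ and one in $E_2$.
Then $K\in\gadj$, and we have just shown that $K\to H$ is surjective on cells.
So $\Phi K\to\Phi H\cong E_2$ is extremal. It is bijective on objects and $1$-cells, and hence surjective on $2$-cells.
Lift $\alpha$ to $\Phi K$ and apply $\Phi K\to\Phi E_2$. We obtain a $2$-cell $f\Rightarrow g$ in $\Phi E_2$.

By the Yoneda lemma, this cell defines a natural map $\sigma$ from the $2$-cells of $X$ to those of $\Phi X$, preserving source and target.
The same argument for $\Phi^{-1}$ gives a natural map $\tau$ in the other direction.
Each of $\tau\sigma$ and $\sigma\tau$ is classified by a $2$-cell $f\Rightarrow g$ of $E_2$, and so is the identity.

Thus $\sigma$ is bijective. In particular, $\Phi L\theta$ has at most one $2$-cell between two words of level zero.
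Taking for $\theta$ the objects $[1]([0])$, $[1]([2])$ and $[2]([1],[1])$ shows that $\sigma$ preserves identities, vertical composition and horizontal composition.
So $\sigma$ is a natural isomorphism $X\cong\Phi X$.

Finally, a natural isomorphism $X\cong X^{\co}$ would act on $1$-cells by $u\mapsto u^{(2k)}$ for some $k$.
It would then produce a $2$-cell $g^{(2k)}\Rightarrow f^{(2k)}$ in $E_2$, and there is none.
\end{proof}

\section{The circle action}\label{section circle}
We can now prove the main result. Write $\Aut(\adj)$ for the space of autoequivalences of $\adj$, a group under composition.

\begin{theorem}\label{main theorem}
There is an equivalence $B\!\Aut(\adj)\simeq BO(2)$.
Under it, a reflection acts by reversing $2$-cells, and a generator of $\pi_1SO(2)$ acts by the unique automorphism of the identity functor that restricts to $\delta$ on $\gadj$.
\end{theorem}
\begin{proof}
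By (F1), $\adj$ is an accessible localization of presheaves on $\Theta_2$.
So restriction along $L\colon\Theta_2\to\adj$ is fully faithful on colimit-preserving functors \cite[Theorem 5.1.5.6, Proposition 5.5.4.20]{HTT}.
Autoequivalences preserve $0$-truncated objects, and $L|_{\Theta_2}$ lands in $\gadj$ by Theorem~\ref{coherence theorem}.
Hence for autoequivalences $\Phi$ and $\Psi$, the space $\Map(\Phi,\Psi)$ is the \emph{set} of natural transformations $\Phi L|_{\Theta_2}\to\Psi L|_{\Theta_2}$ of functors into the ordinary category $\gadj$.
In particular $\Aut(\adj)$ is $1$-truncated.

It also follows that $\Phi\simeq\Psi$ whenever their restrictions to $\gadj$ are isomorphic.
By Proposition~\ref{pi zero}, $\pi_0\Aut(\adj)=\Z/2$, generated by $(-)^{\co}$.

The composite
\[
\Aut(\id_{\adj})\to\Aut(\id_{\gadj})\to\Aut(L|_{\Theta_2})
\]
is bijective, and the second map is injective by Proposition~\ref{pi one}.
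So both maps are bijective, and $\pi_1\Aut(\adj)=\Z$, generated by $\delta$.
Reversing $2$-cells exchanges left and right adjoints, so $\pi_0$ acts on $\pi_1$ by the sign.

Reversal of $2$-cells is a strict involution of $\Theta_2$, and so defines an action of $\Z/2$ on $\adj$.
Hence $B\!\Aut(\adj)\to B\Z/2$ has a section.
A fibration over $B\Z/2$ with a section, with fiber $K(\Z,2)$ and with nontrivial monodromy is equivalent to $BO(2)\to BO(1)$.
\end{proof}

\subsection{Pivotal categories as cyclic operads}
Monoidal $\infty$-categories are the same as pointed connected $(\infty,2)$-categories \cite{GH}.
Those that lie in $\adj$ are the \emph{rigid} ones, in which every object has both duals. They form an $\infty$-category $\rig$.
Autoequivalences of $\adj$ preserve the terminal object and spaces of objects, so $O(2)$ acts on $\rig$.

The generating loop acts by an automorphism $\delta$ of the identity functor of $\rig$.
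It sends every object $u$ to $u^{(2)}$. This follows by naturality from the case of the free rigid monoidal $\infty$-category on one object, which is gaunt by Theorem~\ref{coherence theorem}.

\begin{definition}
A \emph{pivotal $\infty$-category} is an object of $\rig^{hSO(2)}$.
\end{definition}

Let $\Omega_p$ be the category of planar rooted trees and $\Upsilon_p$ the category of planar unrooted trees with nonempty boundary \cite{Walde,DH}.
Morphisms in $\Upsilon_p$ are maps between the planar cyclic operads $\Upsilon(T)$ freely generated by trees.
A \emph{planar cyclic $\infty$-operad} is a presheaf of spaces on $\Upsilon_p$ whose restriction to $\Omega_p$ is a complete Segal presheaf.
By \cite[Theorem E]{DH}, these have the same homotopy theory as positive non-$\Sigma$ simplicial cyclic operads, with the Dwyer--Kan model structure of \cite[Theorem 6.5]{DCH}.

For $T\in\Omega_p$, let $M(T)$ be the monoidal envelope of the planar operad generated by $T$.
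Its objects are words in the edges of $T$. The space $\Map(e_1\cdots e_n,e_0)$ is a point if $T$ has a subtree with root $e_0$ and leaves $e_1,\dots,e_n$, and is empty otherwise.
The underlying planar $\infty$-operad of a monoidal $\infty$-category $X$ is the complete Segal presheaf $T\mapsto\Map(M(T),X)$; see \cite{GH,CHH}.
The Segal condition says that a monoidal functor out of $M(T)$ amounts to an object for each edge and a morphism for each vertex.

\begin{theorem}\label{cyclic theorem}
There is a functor from pivotal $\infty$-categories to planar cyclic $\infty$-operads that lifts the underlying planar $\infty$-operad functor.
The involution on colors is given by duality, and the space of operations with profile $(c_0,\dots,c_n)$ is $\Map(c_0\otimes\dots\otimes c_n,\mathbf{1})$.
\end{theorem}
\begin{proof}
Let $R(T)=LM(T)\in\rig$. We first isolate a small part of the mapping spaces between these objects.

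\emph{Letters.}
Call the objects $e^{(k)}$ of $R(T)$ letters.
By Theorem~\ref{conservativity} and duality, each letter has a contractible space of endomorphisms, and distinct letters of the same level are inequivalent.
Letters of different levels are also inequivalent. To see this, map every edge to the monoid $t^Rt$ in the diagram category of a single loop $t$; its iterated adjoints are distinct words.

\emph{Admissible words.}
For a subtree with root $e_0$ and leaves $e_1,\dots,e_n$, call the words
\[
e_{i+1}^{(\ell-1)}\cdots e_n^{(\ell-1)}\;e_0^{(\ell)}\;e_1^{(\ell+1)}\cdots e_i^{(\ell+1)}\qquad(0\leq i\leq n,\ \ell\text{ odd})
\]
\emph{admissible}. Subtrees consisting of a single edge are allowed.
For a fixed subtree, these words form the orbit of $e_0^Le_1\cdots e_n$ under the rotation $aw\mapsto wa^{(2)}$.
We have
\[
\Map(aw,1)\simeq\Map(w,a^R)\simeq\Map(wa^{(2)},1).
\]
So Theorem~\ref{conservativity} shows that $\Map(w,1)$ is contractible for every admissible $w$.

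The colors of $\Upsilon(T)$ are the letters with levels taken modulo two. An operation of $\Upsilon(T)$ is determined by its profile, and the profiles that occur are the reductions of admissible words.
The admissible lifts of a given profile form a torsor for $\Z$, acting by adding two to all levels. A lift is determined by the lift of any one entry, which can be chosen freely.

If $ua$ and $a^Lv$ are admissible, for a letter $a$, then so is $uv$.
Indeed, its reduction is the profile of a composite in $\Upsilon(T)$, so only the levels need checking. Let $a$ have level $k$.
If $k$ is even, the odd letter lies in $u$ and has level $k-1$, while all letters of $v$ have level $k$.
If $k$ is odd, the odd letter lies in $v$ and has level $k$, while all letters of $u$ have level $k-1$.
In both cases the levels are as required.

\emph{Arboreal functors.}
Call a monoidal functor $R(T')\to R(T)$ \emph{arboreal} if it sends each edge to a letter, and sends the word $e_0^Le_1\cdots e_n$ of each vertex to an admissible word.
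Such a functor commutes with rotation. By the previous paragraph and induction on the size of a subtree, it preserves all admissible words.
So arboreal functors are closed under composition.

By the Segal condition and the contractibility statements above, the space of arboreal functors is discrete, and an arboreal functor is the same as an assignment of letters to edges with the stated property.
Reducing modulo two gives a map $\Upsilon(T')\to\Upsilon(T)$.
Conversely, given such a map, choose a lift on the root edge of $T'$. It extends uniquely, one vertex at a time.
Thus $\Z$ acts freely on arboreal functors by composition with $\delta$, and the quotient is $\Upsilon_p(T',T)$.

\emph{Descent.}
The homotopy orbit $\infty$-category $\rig_{hSO(2)}$ is fibered over $BSO(2)$ with fiber $\rig$.
Its mapping spaces are therefore the homotopy orbits $\Map(X,Y)_{h\Z}$ for the action of $\delta$. (This is how the cyclic category arises from the paracyclic one; compare \cite[Appendix B]{NS}.)
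Taking the components of arboreal functors, we obtain a functor
\[
J\colon\Upsilon_p\to\rig_{hSO(2)}.
\]
Maps of rooted trees induce arboreal functors. So the restriction of $J$ to $\Omega_p$ is $R$ followed by the quotient map.

The Yoneda embedding of $\rig$ is equivariant, and a homotopy fixed presheaf on $\rig$ is a presheaf on $\rig_{hSO(2)}$.
So a pivotal $\infty$-category $X$ functorially determines a presheaf on $\rig_{hSO(2)}$ that pulls back to $\Map(-,X)$.
Restrict it along $J$. The result is a presheaf on $\Upsilon_p$ whose restriction to $\Omega_p$ is
\[
T\mapsto\Map(R(T),X)\simeq\Map(M(T),X),
\]
as required.

The flip of the one-edge tree lifts to $e\mapsto e^R$, which identifies the involution.
The operations with profile $(c_0,\dots,c_n)$ are then $\Map(c_1\cdots c_n,c_0^R)\simeq\Map(c_0c_1\cdots c_n,1)$.
\end{proof}

\subsection{Future directions}
The conjecture of \cite{Dagger} for $n\geq3$ is not addressed here.
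Lemma~\ref{gluing lemma} does not involve planar geometry, but Theorem~\ref{coherence theorem} depends on the absence of closed strands and on the rigidity of arcs in a square.
In higher dimensions we do not expect the free objects to be gaunt.

It would also be interesting to have a converse to Theorem~\ref{cyclic theorem}, recovering a pivotal structure from its cyclic operad.
The operad only sees the functor $\Map(-,\mathbf{1})$, which has automorphisms of its own.
We expect that one must also remember the identity of $\mathbf{1}$. This is an operation in the empty profile, which the definition of \cite{DCH} allows but the positive theory discards.
The symmetric and general $\ast$-autonomous forms of the problem in \cite[Example 2.9]{DCH} lie outside the scope of our argument.

\end{document}
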